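# Almost special representations, noncrossing arcs and Young subgroups

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $c$ be a family of irreducible representations of an irreducible Weyl group $W$. In [L84] Lusztig attaches to $c$ a finite group $\Gamma$ and identifies $c$ with a subset of $M(\Gamma)$. Here $M(\Gamma)$ consists of the conjugacy classes of pairs $(x,\sigma)$, with $x\in\Gamma$ and $\sigma$ an irreducible representation of the centralizer $Z(x)$. The special representation $sp_c$ becomes $(1,1)$, and the constructible representations [L82] with components in $c$ become elements of $\mathbf C[M(\Gamma)]$. Let $Con_c^+$ consist of these elements together with $\sum_\sigma\dim(\sigma)(1,\sigma)$. This last element is itself constructible unless

(a) $|c|\in\{2,4,11,17\}$.

In [L24] Lusztig defined the set $\mathcal A_c\subset c$ of *almost special* representations, determined it explicitly, and showed that

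*there is a canonical bijection $\mathcal A_c\to Con_c^+$ under which every representation appears in its image.*

In classical types his proof analyses systems of intervals, passes through a chain of bijections between sets of tableaux, and needs a count based on [LS] and the hook length formula. In exceptional types it rests on tables of the new basis.

We give a shorter proof of the whole result. In classical types it uses one operation, which joins the free points of an arc diagram in consecutive pairs. In exceptional types it is an induction on Young subgroups. No result of [L24] is used.

**0.2.** We recall the objects that enter the definition of $\mathcal A_c$. Subgroups of $\Gamma$, and pairs of subgroups, are counted up to conjugacy. Let $H\subset K$ be subgroups with $H$ normal in $K$. For $x\in\Gamma$, the group $Z(x)$ acts by left translation on
$$Y_{H,K}(x)=\{gK\in\Gamma/K;\ g^{-1}xg\in H\}.$$
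Define $\rho_{H,K}\in\mathbf C[M(\Gamma)]$ by taking the coefficient of $(x,\sigma)$ to be the multiplicity of $\sigma$ in the permutation representation $\mathbf C[Y_{H,K}(x)]$. This is the element $S_{H,K}$ of [L19, 0.2], written $\mathbf s_{H,K}(1,1)$ in [L20] and [L24].

Let $\bar X$ be the set of pairs $(H,K)$ defined in [L23, 2.3], with $(\{1\},\{1\})$ adjoined in the cases 0.1(a). It is written out in 1.1 and 2.1. Let $\bar X^H$ be the set of pairs in $\bar X$ with first term $H$, and let $\mathcal H=\{H;\ (H,H)\in\bar X\}$. As in [L24], the definition of $\mathcal A_c$ presupposes two facts from the theory of the new basis (see [L19, 0.3–0.5], [L20], [L23, 2.5]).

(a) *The elements $\rho_{H,K}$, $(H,K)\in\bar X$, are distinct, and $H\mapsto\rho_{H,H}$ is a bijection $\mathcal H\to Con_c^+$.*

(b) *There is a canonical injective map $\epsilon:\bar X\to M(\Gamma)$ such that $\epsilon(H,K)$ appears in $\rho_{H,K}$. Its image is $c$, except in the cases 0.1(a), where $\Gamma$ is a symmetric group and the image is $c\sqcup\{(1,\mathrm{sgn})\}$.*

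**Theorem 0.3.** *Let $H\in\mathcal H$.*

(a) *There is a pair $(H,H^{max})\in\bar X$ such that $K\subset H^{max}$ for all $(H,K)\in\bar X^H$. In particular, it is the only pair in $\bar X^H$ at which $|K|$ is maximal.*

(b) *If $(H,K)\in\bar X$, then every element of $M(\Gamma)$ that appears in $\rho_{H,K}$ appears in $\rho_{H,H}$.*

(c) *The element $E_H=\epsilon(H,H^{max})$ lies in $c$ and appears in $\rho_{H,H}$ with coefficient $1$. The rule $E_H\mapsto\rho_{H,H}$ is a bijection from $\mathcal A_c:=\{E_H;\ H\in\mathcal H\}$ to $Con_c^+$. It takes $sp_c$ to $\sum_\sigma\dim(\sigma)(1,\sigma)$.*

(d) *If $W$ is of classical type, the map $f$ of 1.3 is a bijection from $\mathcal A_c$ to the set of standard symbols.*

(e) *If $W$ is of exceptional type, so that $\Gamma=S_n$ with $n\le5$, then $H^{max}$ is the normalizer of $H$. The set $\mathcal A_c$ consists of all pairs $(x,1)$ and, when $n\ge4$, the pair $((12)(34),\mathrm{sgn})$.*

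Part (b) holds in any finite group. Indeed, $gH\mapsto gK$ is a $Z(x)$-equivariant surjection $Y_{H,H}(x)\to Y_{H,K}(x)$, so $\mathbf C[Y_{H,K}(x)]$ is a quotient of $\mathbf C[Y_{H,H}(x)]$.

Suppose that (a) is known. By (b) and 0.2(b), $E_H$ appears in $\rho_{H,H}$ and $H\mapsto E_H$ is injective. Then 0.2(a) gives the bijection in (c). Since $(\{1\},\Gamma)\in\bar X$ and $\rho_{\{1\},\Gamma}=(1,1)$, we have $E_{\{1\}}=sp_c$, and $\rho_{\{1\},\{1\}}=\sum_\sigma\dim(\sigma)(1,\sigma)$.

It remains to prove (a), (d), (e), and to see that $E_H$ lies in $c$ and has coefficient exactly $1$. This is done in §1 and §2.

**0.4.** Several ideas used below are not new. Noncrossing matchings describe constructible representations in [L82] and [L03, §22], and Leclerc and Miyachi [LM, §4] index these representations by standard symbols. Two-element subsets are used for the new basis in [L22]. The subgroups in $\mathcal H$ are related to noncrossing partitions in [LS], and the sets $r_\alpha$ of 1.2 are a form of the familiar passage from noncrossing matchings to noncrossing partitions. Statements 1.1(b) and 1.4(a) have counterparts for intervals in [L24, 1.13, 1.6]. What we add is the completion $B\mapsto\hat B$, which gives $H^{max}$ and the symbol of $E_H$ at the same time, and the argument of §2.

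The antispecial representations of [L26a] are the elements $\epsilon(H,H)$ with $\rho_{H,H}$ constructible. They form a different subset of $c$, which omits $sp_c$ when $|c|>1$.

**0.5. Notation.** We write $F=\mathbf Z/2$ and $[a,b]=\{z\in\mathbf Z;\ a\le z\le b\}$. The symmetric difference of two sets is written $x+y$. For a finite group $G$, $\mathrm{Irr}(G)$ is its set of irreducible complex representations up to isomorphism.

## 1. Classical types

**1.1.** Let $D\in2\mathbf N$. Let $V$ be the $F$-vector space of subsets of $[1,D+1]$ of even cardinal, with the symplectic form $(x,y)=|x\cap y|\bmod 2$. The sets $e_j=\{j,j+1\}$, $j\in[1,D]$, form a basis. For $\delta\in\{0,1\}$, let $V^\delta$ be spanned by the $e_j$ with $j\equiv\delta\pmod 2$. The form puts $V^0$ and $V^1$ in duality, so that $M(V^1)=V^1\oplus V^0=V$.

An *arc* is a subset $\alpha=\{a<b\}$ of $[0,D+1]$. We call it *odd* or *even* according to the parity of its left end $a$. The points and the arcs contained in $[a+1,b-1]$ are said to be *under* $\alpha$. A *diagram* is a set $B$ of pairwise disjoint arcs such that

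$(*)$ every point under an arc $\alpha\in B$ belongs to an arc of $B$ under $\alpha$.

A point belonging to no arc of $B$ is *free*. Thus $(*)$ says that arcs do not cross and do not pass over free points.

The *depth* of $\alpha\in B$ is one more than the number of arcs of $B$ under which it lies. Arcs of depth $1$ are *outer*. The *children* of $\alpha$ are the arcs of $B$ under $\alpha$ whose depth exceeds that of $\alpha$ by $1$.

Let $\mathcal S_D$ be the set of diagrams in which $0$ is free. This is the set $S_D$ of [L19, 1.2], where the arc $\{a,b+1\}=e_a+\dots+e_b$ is written as the interval $[a,b]$. Indeed, that set is generated from empty diagrams by inserting two adjacent points joined by an arc. Such an insertion, or its inverse, preserves $(*)$, and a shortest arc of a nonempty diagram joins adjacent points.

For $B\in\mathcal S_D$ let $\langle B\rangle\subset V$ be the span of its arcs, and put
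$$H_B=\langle B\rangle\cap V^1,\qquad K_B=\{x\in V^1;\ (x,\langle B\rangle\cap V^0)=0\}.$$
Disjoint arcs are orthogonal, so $H_B\subset K_B$.

Assume that $W$ is of classical type. The objects of 0.2 are then as follows ([L19, 1.6, §2], [L23, §§1, 2]). For a suitable $D$ we have $\Gamma=V^1$, the map $B\mapsto(H_B,K_B)$ is a bijection $\mathcal S_D\to\bar X$, and

(a) $\displaystyle\epsilon(H_B,K_B)=\sum_{j\in[1,D]}\frac{n_j(n_j+1)}2\,e_j$,

where $n_j$ is the number of arcs $\{a<b\}\in B$ with $a\le j<b$. (In type $A$ we have $D=0$.)

These $n_j$ arcs are the ones whose expansion involves $e_j$, and their depths are $1,2,\dots,n_j$. The number of odd integers in $[1,n_j]$ has the parity of $1+2+\dots+n_j$. Hence

(b) *$\epsilon(H_B,K_B)$ is the sum of the arcs of odd depth in $B$.*

**1.2.** Let $\alpha$ be an arc of a diagram $B$. By $(*)$ the number of points under $\alpha$ is even, so its ends have opposite parities. Write $\alpha=\{p_1,p_{2s}\}$ and let $\{p_2,p_3\},\dots,\{p_{2s-2},p_{2s-1}\}$ be its children, where $p_1<\dots<p_{2s}$. Every point under $\alpha$ is on or under a child, so $p_{2i}=p_{2i-1}+1$ for $i\in[1,s]$. The $p_i$ therefore alternate in parity, and

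(a) *the children of an arc have parity opposite to that of the arc.*

Now assume that $B\in\mathcal S_D$. The sum of $\alpha$ and its children is
$$r_\alpha=\{p_1,\dots,p_{2s}\}=e_{p_1}+e_{p_3}+\dots+e_{p_{2s-1}}.$$
It lies in $V^1$ if $\alpha$ is odd and in $V^0$ if $\alpha$ is even. The arcs of $B$ are disjoint, so they form a basis of $\langle B\rangle$. The $r_\alpha$ are obtained from them by a unitriangular substitution. Hence

(b) *the $r_\alpha$ with $\alpha\in B$ odd form a basis of $H_B$, and those with $\alpha$ even form a basis of $\langle B\rangle\cap V^0$. In particular, $\dim K_B-\dim H_B=D/2-|B|$.*

**1.3.** A diagram $m$ is *full* if it has no free points. Its outer arcs then cut $[0,D+1]$ into consecutive segments of even cardinal, so these arcs are even. By 1.2(a),

(a) *in a full diagram, the odd arcs are exactly the arcs of even depth.*

For $x\in V$, let $f(x)$ be the symbol whose first row is $\{0,2,\dots,D\}+x$ and whose second row is the complementary subset of $[0,D+1]$. (For a cuspidal family of type $D$, this is the notation of [L84] for the elements of $c$.) A symbol with complementary rows $i_1<\dots<i_t$ and $j_1<\dots<j_t$ is *standard* if $i_k<j_k$ for all $k$.

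Put an opening bracket at each entry of the first row of a symbol and a closing bracket at each entry of the second. The symbol is standard exactly when the brackets are balanced. Matching the brackets shows that the map
$$m\mapsto\Lambda_m=\begin{pmatrix}\text{left ends of the arcs of }m\\ \text{right ends of the arcs of }m\end{pmatrix}$$
is a bijection from full diagrams to standard symbols.

Let $v_m\in V$ be the sum of the odd arcs of $m$. Since the ends of an arc have opposite parities, $v_m$ consists of the odd points that are left ends and the even points that are right ends. Thus $\{0,2,\dots,D\}+v_m$ is the set of all left ends, that is,

(b) *$f(v_m)=\Lambda_m$. In particular, $m$ is determined by its odd arcs.*

**1.4.** Let $B\in\mathcal S_D$. It has an even number of free points, say $0=u_1<u_2<\dots<u_{2k}$. We define its *completion* to be
$$\hat B=B\cup\{\{u_1,u_2\},\{u_3,u_4\},\dots,\{u_{2k-1},u_{2k}\}\}.$$
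No arc of $B$ passes over a free point, so $\hat B$ is a full diagram and the added arcs are outer. Conversely, delete from a full diagram $m$ any set of outer arcs that includes the arc containing $0$. The result lies in $\mathcal S_D$ and has completion $m$.

Let $m^-$ be obtained from $m$ by deleting all outer arcs, and $m^+$ by deleting only the arc containing $0$. We have shown:

(a) *the $B\in\mathcal S_D$ with $\hat B=m$ are the sets $B$ with $m^-\subset B\subset m^+$.*

We now show:

(b) *for $B,B'\in\mathcal S_D$, we have $H_B=H_{B'}$ if and only if $\hat B=\hat B'$.*

The arcs added to $B$ are outer in $\hat B$, hence even. So $B$ and $\hat B$ have the same odd arcs, with the same children. By 1.2(b), $H_B$ depends only on $\hat B$.

Conversely, by 1.2(a) the sets $r_\alpha$ with $\alpha\in B$ odd are pairwise disjoint. As they span $H_B$, they are its minimal nonempty members. Each $\alpha$ consists of the smallest and the largest point of $r_\alpha$. Hence $H_B$ determines the odd arcs of $\hat B$, and these determine $\hat B$ by 1.3(b). This proves (b).

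**1.5.** We prove Theorem 0.3 in classical types. For a full diagram $m$, let $H_m$ be the common value of the $H_B$ with $\hat B=m$. Since $|m^+|=D/2$, 1.2(b) gives $K_{m^+}=H_m$. So by 1.4(b), $m\mapsto H_m$ is a bijection from full diagrams to $\mathcal H$.

By 1.4, $\bar X^{H_m}$ consists of the pairs $(H_m,K_B)$ with $m^-\subset B\subset m^+$. From $B\supset m^-$ we get $K_B\subset K_{m^-}$. This proves 0.3(a), with $H_m^{max}=K_{m^-}$.

Passing from $m$ to $m^-$ lowers the depth of every remaining arc by $1$. By 1.3(a), the arcs of odd depth in $m^-$ are therefore the odd arcs of $m$. Now 1.1(b) and 1.3(b) give
$$E_{H_m}=v_m,\qquad f(E_{H_m})=\Lambda_m.$$
This proves 0.3(d).

Finally, $E_{H_m}\in c$ by 0.2(b), since the cases 0.1(a) do not occur in classical types. As $\Gamma$ is abelian, $\mathbf C[\Gamma/H_m]$ is multiplicity free, so every nonzero coefficient of $\rho_{H_m,H_m}$ is $1$. This completes the proof of 0.3(c).

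**1.6.** For example, let $D=6$ and $m=\{01,27,36,45\}$, where $ab$ stands for $\{a,b\}$. Then $m^+=\{27,36,45\}$ and $m^-=\{36,45\}$, and the only odd arc is $36$. We find
$$H_m=\langle e_3+e_5\rangle,\qquad H_m^{max}=\langle e_1,e_3+e_5\rangle,\qquad f(E_{H_m})=\begin{pmatrix}0&2&3&4\\1&5&6&7\end{pmatrix}.$$

## 2. Exceptional types

**2.1.** Now let $W$ be of exceptional type, so that $\Gamma=S_n$ with $n\le5$. A *Young subgroup* $H$ consists of all permutations that preserve each block of a given partition of $[1,n]$. If there are $k_i$ blocks of size $i$, its normalizer $N(H)$ satisfies $N(H)/H=\prod_iS_{k_i}$. For $n\ge4$ let $\Delta$ be the centralizer of $(12)(34)$, a dihedral group of order $8$. Its centre is generated by $(12)(34)$, so $N(\Delta)=\Delta$.

By [L23, 2.3], $\bar X$ consists of:

- the pairs $(\{1\},K)$ and $(K,K)$, with $K$ a Young subgroup;
- if $n\ge4$, the pairs $(S_2,S_2S_2)$, $(S_2S_2,\Delta)$, $(\Delta,\Delta)$;
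- if $n=5$, the pairs $(S_2,S_3S_2)$, $(S_3,S_3S_2)$.

Thus $\mathcal H$ consists of the Young subgroups and, if $n\ge4$, of $\Delta$. We show:

(a) *if $H$ is a Young subgroup, then $(H,N(H))\in\bar X$ and $|\bar X^H|=|\mathrm{Irr}(N(H)/H)|$.*

For $H=\{1\}$, both numbers count the partitions of $n$. For $H=N(H)$, both are $1$. If $n=5$ and $H=S_2$, then $N(H)=S_3S_2$, the quotient is $S_3$, and there are three pairs. The remaining cases are $H=S_2,S_2S_2$ for $n=4$ and $H=S_3,S_2S_2$ for $n=5$. In each, the quotient is $S_2$ and the pairs are $(H,H)$ and $(H,N(H))$. This proves (a).

Since $K\subset N(H)$ for every pair $(H,K)$, we obtain 0.3(a), with $H^{max}=N(H)$ for all $H\in\mathcal H$.

**2.2.** For a Young subgroup $H$, choose a permutation $w_H$ whose orbits are the blocks of $H$. Every permutation arises in this way, and $H$ is the smallest Young subgroup containing $w_H$. Blocks of equal size can be permuted arbitrarily by elements commuting with $w_H$. Hence $Z(w_H)\to N(H)/H$ is surjective, with kernel $Z(w_H)\cap H$. Put
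$$M_H=\{(w_H,\sigma)\in M(\Gamma);\ \sigma\text{ is trivial on }Z(w_H)\cap H\}.$$
By 2.1(a), $|M_H|=|\bar X^H|$. We show:

(a) *$\epsilon(\bar X^H)=M_H$ for every Young subgroup $H$.*

Let $(H,K)\in\bar X^H$ and write $\epsilon(H,K)=(x,\sigma)$. Then $\sigma$ occurs in $\mathbf C[Y_{H,K}(x)]$. In particular $Y_{H,K}(x)\neq\emptyset$, so we can assume that $x=w_{H'}$ for a Young subgroup $H'\subset H$. If $gK\in Y_{H,K}(x)$, the Young subgroup $gHg^{-1}$ contains $x$, hence contains $H'$, and so $H'$ fixes $gK$. It follows that $(x,\sigma)\in M_{H'}$.

We argue by induction on $|H|$. If $H'\ne H$, then $M_{H'}=\epsilon(\bar X^{H'})$, which contradicts the injectivity of $\epsilon$. Hence $\epsilon(\bar X^H)\subset M_H$. The two sets have the same cardinal, and (a) follows.

Next we show:

(b) *$E_H=(w_H,1)$, and its coefficient in $\rho_{H,H}$ is $1$.*

We have $g^{-1}w_Hg\in H$ if and only if $g^{-1}Hg\subset H$, that is, $g\in N(H)$. So $Y_{H,N(H)}(w_H)$ is a single point, and $(w_H,1)$ is the only element of $M_H$ that appears in $\rho_{H,N(H)}$. By (a) it equals $E_H$. Moreover, $Y_{H,H}(w_H)=N(H)/H$ is a single $Z(w_H)$-orbit. This proves (b).

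**2.3.** Assume that $n\ge4$ and let $z=(12)(34)$. We show:

(a) *$E_\Delta=(z,\mathrm{sgn})$, and its coefficient in $\rho_{\Delta,\Delta}$ is $1$.*

Write $E_\Delta=(x,\sigma)$, where we can take $x\in\Delta$. By 2.2(a) and the injectivity of $\epsilon$, this pair lies in no $M_H$. Suppose that $x$ is $1$ or a single cycle, and write $x=w_H$. Then $Z(x)\cap H$ is generated by $x$, which acts trivially on $Y_{\Delta,\Delta}(x)$. This gives $(x,\sigma)\in M_H$, a contradiction. So $x$ is a double transposition, and we can take $x=z$.

The map $g\Delta\mapsto gzg^{-1}$ identifies $Y_{\Delta,\Delta}(z)$ with the set of double transpositions commuting with $z$, namely $z$, $(13)(24)$ and $(14)(23)$. The even elements of $Z(z)=\Delta$ fix all three, and the odd elements exchange the last two. Hence $\mathbf C[Y_{\Delta,\Delta}(z)]=1\oplus1\oplus\mathrm{sgn}$. Since $(z,1)\in M_{S_2S_2}$, we must have $\sigma=\mathrm{sgn}$. This proves (a).

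**2.4.** Statements 2.2(b) and 2.3(a) give 0.3(e) and the coefficient $1$ in 0.3(c). The only $E_H$ with first component $1$ is $(1,1)$, so every $E_H$ lies in $c$ by 0.2(b). Theorem 0.3 is proved.

In the notation of [L84], $(z,\mathrm{sgn})$ is $(g_2',\epsilon')$. For $n=5$, for instance, we obtain
$$\mathcal A_c=\{(1,1),(g_2,1),(g_2',1),(g_3,1),(g_4,1),(g_5,1),(g_6,1),(g_2',\epsilon')\},$$
in agreement with [L24, 2.3] and with the tables in [L26b, 3.2].
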